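# The XY Model and a Three-State Potts Antiferromagnet in Three Dimensions: Exact Equality of the Boundary Free Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a three-dimensional bipartite lattice on which the three-state Potts antiferromagnet can be summed exactly to an XY model. The lattice is a decoration of the diamond lattice, with antiferromagnetic bonds of two strengths, $K$ and $\infty$. For every $K$ and every lattice size, the two models have the same free energy difference between antiperiodic and periodic boundary conditions, and the same order parameter correlations. The critical value of this difference and the exponent $\nu$ are therefore common to both models, whenever they exist. We prove that a phase transition occurs, with $1.27<K_c<2.58$. At one explicit temperature we show that the Potts model has a whole circle of ordered states. The simple cubic lattice is not covered.

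## 1 Introduction

Banavar, Grest and Jasnow [1] conjectured that the 3D antiferromagnetic (AF) three-state Potts model has the critical behaviour of the XY model. Following a proposal of Ueno et al. [2], Gottlob and Hasenbusch [3] tested this with the quantity

$$\Delta F=-\ln (Z_{ap}/Z_p),$$

where $Z_p$ and $Z_{ap}$ are the partition functions with periodic and antiperiodic boundary conditions. Finite-size scaling predicts, for linear size $L$,

$$\Delta F\simeq f\big((K-K_c)L^{1/\nu}\big),\qquad \Delta E:=\partial_K\Delta F\propto L^{1/\nu}\ \text{ at }K_c. \tag{1}$$

Their simulations on the simple cubic lattice gave $\Delta F=1.13(2)$ at the critical point of each model. They found $\nu=0.679(7)$ for the XY model and $\nu=0.663(4)$ for the Potts model.

The XY values are now known much better: $Z_{ap}/Z_p=0.32037(6)$ [4] and $1/\nu=1.48872(5)$ [5], in agreement with the conformal bootstrap [6]. Their identification with the Potts values still rests on simulations and on the renormalization group argument that a sixfold anisotropy is irrelevant [7, 8]. Rigorous work has mainly concerned low temperatures, for example the six ordered phases in high dimensions [9]. We know of no published proof that a 3D Potts antiferromagnet shares its critical behaviour with an $O(2)$ model.

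In this paper we replace the agreement within error bars by an identity, on a lattice designed for the purpose. The XY model lives on the diamond lattice and has the bond weight

$$w(\theta_u-\theta_v)=1+2x\cos(\theta_u-\theta_v). \tag{2}$$

The Potts model and its staggered magnetization $S_u$, a complex number of modulus one, are defined in section 4. The couplings are related by

$$x(K)=\frac1{\sqrt3}\,\frac{\mu^2+\mu-2}{\mu^2+2\mu+3},\qquad \mu=\left(\frac{2+e^{-2K}}{1+2e^{-K}}\right)^{4}. \tag{3}$$

This function is analytic, has a positive derivative for $K>0$, and rises from $0$ to $0.535\ldots$. It equals $1/3$ at $K_0=1.275\ldots$. It equals $1/2$ at $K_*=2.578\ldots$, where $\mu=4+3\sqrt3$.

**Theorem 1.** *For all $K\ge0$ and $L\ge1$,*

$$\Delta F^{\rm Potts}(K,L)=\Delta F^{XY}(x(K),L).$$

*For either boundary condition, any distinct sites $u_1,\dots,u_n$ carrying a variable $S_u$, and any choice of signs,*

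$$\Big\langle\prod_j S_{u_j}^{\pm1}\Big\rangle^{\rm Potts}_K=\Big\langle\prod_j e^{\pm i\theta_{u_j}}\Big\rangle^{XY}_{x(K)}.$$

Such an identity says nothing about critical behaviour unless a transition lies within its range. The second theorem shows that one does.

**Theorem 2.** *The Potts model has the following properties.*

*(a) For $K<K_0$, the correlation $\langle S_u\bar S_{u'}\rangle_p$ decays exponentially with the distance, uniformly in $L$, and $\Delta F\to0$ exponentially in $L$.*

*(b) At $K_*$, $\liminf_{L\to\infty}\langle S_u\bar S_{u'}\rangle_p>0.28$ for all $u,u'$.*

*(c) At $K_*$ there is an $m>0.53$ with the following property. For every angle $\alpha$, some translation-invariant Gibbs state has spatial average of $S_u$ equal to $me^{i\alpha}$ almost surely.*

*(d) For $K\le K_*$, $\;0\le\Delta F\le10\pi^2L$.*

Domany et al. [10] introduced the weight (2) as a representative of the $O(2)$ class. They observed that with such weights, discrete and continuous spins are equivalent on lattices of low coordination number. We use this observation, together with Fisher's decoration method [11]. The weight has been studied rigorously on $\mathbb Z^d$ [12], and XY exponents were found numerically for it on a 3D lattice [13]. In two dimensions, a limiting case of a three-state Potts model has been mapped to the $O(2)$ loop model [14]. A continuum of Gibbs states for discrete spins was obtained in [15] by coarse-graining the XY model, which gives an interaction that is only known to be summable.

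Our interaction is the nearest-neighbour Potts antiferromagnet, without frustration, and no coupling has to be adjusted as the temperature changes.

## 2 The XY model with periodic and antiperiodic boundary conditions

The diamond lattice consists of

$$A=\{z\in(2\mathbb Z)^3: z_1+z_2+z_3\in4\mathbb Z\},\qquad B=A+(1,1,1).$$

Each $u\in A$ is joined to the four sites $u+d_i\in B$, where

$$d_1=(1,1,1),\quad d_2=(1,-1,-1),\quad d_3=(-1,1,-1),\quad d_4=(-1,-1,1).$$

We write a bond as $e=\langle uv\rangle$ with $u\in A$. Translation invariance always refers to the group $A$.

The torus of size $L$ has period $4L$ in each coordinate. It has $8L^3$ sites and $16L^3$ bonds. The bonds between the planes $z_3=0$ and $z_3=1$ form the *seam*. We set

$$Z^{XY}_{bc}=\int\prod_z\frac{d\theta_z}{2\pi}\prod_{\langle uv\rangle}\big(1+2xJ_{uv}\cos(\theta_u-\theta_v)\big). \tag{4}$$

Here $J=-1$ on the seam for antiperiodic boundary conditions, and $J=1$ otherwise. We write $s_z=e^{i\theta_z}$. For $x\le1/2$ this is an $O(2)$-invariant ferromagnet with reduced Hamiltonian $-\sum\ln w$.

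Expand each factor as $1+xJs_u\bar s_v+xJ\bar s_us_v$, so that a bond is either empty or carries an arrow. Integration keeps the arrow configurations $n$ that have as many incoming as outgoing arrows at each site. Hence

$$Z^{XY}_p=\sum_n x^{|n|},\qquad Z^{XY}_{ap}=\sum_n(-1)^{W(n)}x^{|n|}, \tag{5}$$

where $|n|$ is the number of arrows and $W(n)$ is their net flux through the seam. For $x>1/2$ we keep (4) as the definition, and (5) is then its probabilistic form. In all cases $Z_{ap}\le Z_p$.

## 3 An infrared bound for the XY model

Throughout this section $x=1/2$, so that $w=1+\cos$. The Gaussian domination of Fröhlich, Simon and Spencer [16] does not apply, because $w$ is not the exponential of a scalar product. We replace it by an exact change of variables and a chessboard estimate [17] for the free energy per site.

The change of variables is a planar version of the familiar $SL(2)$ covariance of valence-bond weights. Reflection groups were used to organize Cauchy–Schwarz inequalities in [18]. Chessboard estimates were transferred to infinite-volume states in [19].

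Give each bond a real label $t$ and the weight $we^{f_t}$, where

$$f_t(\theta_u,\theta_v)=-\tfrac54\ln(\cosh t-\sinh t\cos\theta_u)-\tfrac54\ln(\cosh t+\sinh t\cos\theta_v).$$

For small $t$, uniformly in the angles,

$$f_t=\tfrac54t(\cos\theta_u-\cos\theta_v)-\tfrac58t^2(\sin^2\theta_u+\sin^2\theta_v)+O(t^3). \tag{6}$$

Labels are taken from a fixed finite set containing $0$. For a finite set $\Lambda$ of sites and a labelling $\mathbf t=(t_e)$, let $Z_\Lambda(\mathbf t)$ be the partition function with free boundary conditions.

**Lemma 1.** *Consider a finite bipartite graph of degree at most four, possibly with some spins held fixed. Deleting a bond that has a non-fixed end, or changing its label, changes $\ln Z$ by at most a constant depending only on the label set.*

*Proof.* The factors $e^{f_t}$ are bounded above and away from zero, and $w\le2$. It remains to show that inserting a factor $w$ cannot make $Z$ much smaller. Integrate first over the non-fixed end. For $k\le3$, the ratio

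$$\int\prod_{j=0}^k w(\theta-\alpha_j)\,d\theta\ \Big/\int\prod_{j=1}^k w(\theta-\alpha_j)\,d\theta$$

is a continuous positive function of $(\alpha_0,\dots,\alpha_k)$. By compactness it has a positive minimum. ∎

Thus $\ln Z$ is additive up to surface terms. In particular $p=\lim|\Lambda|^{-1}\ln Z_\Lambda(\mathbf 0)$ exists and does not depend on the boundary conditions.

**Lemma 2.** *On the periodic torus, the partition function with all labels equal to $t$ does not depend on $t$.*

*Proof.* Put $\tau=\tan(\theta/2)$. Then

$$d\theta=\frac{2\,d\tau}{1+\tau^2},\qquad w(\theta_u-\theta_v)=\frac{2(1+\tau_u\tau_v)^2}{(1+\tau_u^2)(1+\tau_v^2)}.$$

Up to a constant, the partition function at $t=0$ is therefore

$$\int\prod_{\langle uv\rangle}(1+\tau_u\tau_v)^2\prod_z\frac{d\tau_z}{(1+\tau_z^2)^5}.$$

Substitute $\tau_z\to e^{\eta_zt}\tau_z$, with $\eta=1$ on $A$ and $\eta=-1$ on $B$. The bond factors are unchanged. Since

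$$1+e^{2\eta t}\tau^2=e^{\eta t}(1+\tau^2)(\cosh t-\eta\sinh t\cos\theta),$$

the factor of site $z$ is multiplied by $e^{-4\eta_zt}(\cosh t-\eta_z\sinh t\cos\theta_z)^{-5}$. The exponentials cancel between $A$ and $B$. Sharing the remaining factor equally among the four bonds at $z$ gives $e^{f_t}$ on every bond. ∎

**Lemma 3.** *For cubes $\Lambda$, $\;\max_{\mathbf t}\ln Z_\Lambda(\mathbf t)\le p|\Lambda|+o(|\Lambda|)$.*

*Proof.* Call two bonds with a common end a *discordant pair* if their labels differ. The pair has type $ij$ if the bonds are parallel to $d_i$ and $d_j$. There are six types. Let $N$ count the discordant pairs in $\Lambda$, and let $N_{ij}$ count those of type $ij$. For $\varepsilon\ge0$ define

$$q(\varepsilon)=\lim\frac1{|\Lambda|}\max_{\mathbf t}\big[\ln Z_\Lambda-\varepsilon N\big],\qquad q_{ij}(\varepsilon)=\lim\frac1{|\Lambda|}\max_{\mathbf t}\big[\ln Z_\Lambda-\varepsilon (N-N_{ij})\big].$$

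The maxima are translation invariant. By Lemma 1 they are additive when $\Lambda$ is cut in two, up to a constant times the number of cut bonds. Tiling by cubes shows that the limits exist, and that they are the same for rectangular boxes of any orientation whose sides all tend to infinity. We have to prove $q(0)\le p$.

*Step 1: $q_{ij}(\varepsilon)\le q(\varepsilon)$.* Define the height $h(z)=z\cdot(d_i-d_j)/4$. Then $h(d_i)=1$ and $h(d_j)=-1$, while $h$ vanishes on the other two $d$'s. So all sites have integer height, and a bond either lies in a layer or joins adjacent layers.

For integer $k$, the reflection in the plane $h=k$ is

$$z\mapsto z-(h(z)-k)(d_i-d_j).$$

It preserves $A$, $B$ and the set of bonds. At each site of layer $k$ it exchanges the two bonds that form the pair of type $ij$.

Let $\Lambda$ consist of the sites with $0\le h\le n$ whose orthogonal projection to the plane $h=0$ lies in a square of area $Q$. Take $n$ even. Let $T_k$ be the transfer operator between layers $k$ and $k+1$. Its kernel is the product of the weights of the bonds joining these layers and the square roots of the weights of the bonds inside them. Then

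$$\ln Z_\Lambda(\mathbf t)\le\sum_{k=0}^{n-1}\ln\|T_k\|+O(Q).$$

Let $\mathbf t^{(k)}$ be the labelling obtained by reflecting the slab $k\le h\le k+1$ repeatedly. We have $\|T_k\|^n\le\operatorname{Tr}(T_kT_k^*)^{n/2}$. This trace is the partition function for $\mathbf t^{(k)}$ with layers $0$ and $n$ identified. Undoing the identification by Lemma 1 gives

$$\ln Z_\Lambda(\mathbf t)\le\frac1n\sum_{k=0}^{n-1}\ln Z_\Lambda(\mathbf t^{(k)})+O(Q). \tag{7}$$

Let $M_k$ count the discordant pairs of $\mathbf t$ contained in the slab $k\le h\le k+1$, with weight $1/2$ for a pair that lies entirely in one layer. The only pairs contained in no slab are those of type $ij$, and in $\mathbf t^{(k)}$ these are never discordant. Therefore

$$(N-N_{ij})(\mathbf t)=\sum_kM_k+O(Q),\qquad N(\mathbf t^{(k)})=nM_k+O(Q).$$

Combined with (7), this gives

$$\ln Z_\Lambda(\mathbf t)-\varepsilon(N-N_{ij})(\mathbf t)\le\frac1n\sum_k\big[\ln Z_\Lambda(\mathbf t^{(k)})-\varepsilon N(\mathbf t^{(k)})\big]+O(Q).$$

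Divide by $|\Lambda|$ and let $n,Q\to\infty$.

*Step 2: $q(0)\le q(\varepsilon)$.* Every labelling has a type with $N_{ij}\ge N/6$. Hence

$$q(5\varepsilon/6)\le\max_{ij}q_{ij}(\varepsilon)\le q(\varepsilon).$$

Iterate this inequality. The function $q$ is continuous at $0$ because $N\le6|\Lambda|$.

*Step 3: $\inf_\varepsilon q(\varepsilon)\le p$.* Consider a cube $C$ of side $4\ell$. If it contains no discordant pair, all its bonds except $O(\ell^2)$ near the surface carry the same label. Lemmas 1 and 2 then give $\ln Z_C\le p|C|+o(\ell^3)$.

If $C$ contains a discordant pair, then $\ln Z_C-\varepsilon N\le p|C|$ once $\varepsilon$ is large enough, depending on $\ell$. Now tile $\Lambda$ by such cubes. Deleting the bonds between them costs $O(\ell^2)$ per cube, uniformly in $\varepsilon$, and can only lower $N$. Letting $\ell\to\infty$ completes the proof. ∎

**Proposition 4.** *In every translation-invariant Gibbs state at $x=1/2$, and for every finitely supported real function $g$ on the bonds,*

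$$\Big\langle\Big|\sum_{e=\langle uv\rangle}g_e(s_u-s_v)\Big|^2\Big\rangle\le\frac85\sum_eg_e^2. \tag{8}$$

*Proof.* Fix $\kappa>0$. Inside a large cube $\Lambda$, place $M\ge c|\Lambda|$ disjoint translates of the support of $g$, with $c>0$ independent of $\Lambda$. Label each translate by $+\kappa g$ or $-\kappa g$, and all other bonds by $0$.

Condition on the spins outside $\Lambda$. Lemmas 1 and 3 give

$$\Big\langle\exp\sum_ef_{t_e}\Big\rangle\le e^{o(|\Lambda|)},$$

uniformly in the signs. Average over the $2^M$ choices of signs, which turns the exponential into a product over the translates. With $F^\pm=\sum_ef_{\pm\kappa g_e}$, Jensen's inequality and translation invariance yield

$$M\Big\langle\ln\frac{e^{F^+}+e^{F^-}}2\Big\rangle\le o(|\Lambda|).$$

The expectation on the left is therefore at most $0$. Put

$$X=\sum_e g_e(\cos\theta_u-\cos\theta_v),\qquad Y=\sum_e g_e^2(\sin^2\theta_u+\sin^2\theta_v).$$

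By (6) the logarithm equals $\kappa^2(\tfrac{25}{32}X^2-\tfrac58Y)+O(\kappa^3)$. Letting $\kappa\to0$ gives $\langle X^2\rangle\le\frac45\langle Y\rangle$.

Apply the same inequality to the state rotated by $\pi/2$ and add the two. Since $\sin^2+\cos^2=1$, the result is (8). ∎

## 4 The AF three-state Potts model and antiperiodic boundary conditions

The spins take the values $\sigma=0,1,2$. A *hard* bond has the weight $1-\delta_{\sigma\sigma'}$, and a *soft* bond has the weight $e^{-K\delta_{\sigma\sigma'}}$. A *dimer* is an ordered pair of sites $(a,b)$ joined by a hard bond. The Potts lattice is built from the diamond lattice in three steps.

1. Each site $u\in A$ is replaced by a dimer $(a_u,b_u)$.
2. Each bond $e=\langle uv\rangle$ carries two dimers, $(a_e,b_e)$ and $(a'_e,b'_e)$. They are linked by the hard bonds $a_eb'_e$ and $b_ea'_e$. The site $a_u$ is joined to $a_e$ by four paths of two soft bonds, each with its own middle site. The site $b_u$ is joined to $b_e$ in the same way.
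3. Each site $v\in B$ is replaced by two sites $p_v,q_v$. For all bonds $e\ne f$ at $v$, there are hard bonds $a'_eb'_f$, $\,p_va'_e$ and $q_vb'_e$.

The result is a periodic lattice with 52 sites per primitive cell. It is bipartite: one class consists of the sites $a$, $a'$, $q$ and the middle sites of the $b$-paths. Its ground states are therefore its proper three-colourings.

For antiperiodic boundary conditions we cross the soft paths on every seam bond, joining $a_u$ to $b_e$ and $b_u$ to $a_e$. A cycle that winds once through the seam then has odd length. This is the frustration that was produced in [3] by an odd number of layers. Here it leaves the numbers of sites and bonds unchanged.

With $\omega=e^{2\pi i/3}$, assign to each dimer the angle $\theta$ given by

$$e^{i\theta}=\frac{\omega^{\sigma(a)}-\omega^{\sigma(b)}}{\sqrt3}.$$

For the dimer at $u\in A$, this number is the staggered magnetization $S_u$.

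The six states of a dimer correspond to the six angles in $\pi/6+(\pi/3)\mathbb Z$. Exchanging $a$ and $b$ adds $\pi$ to the angle. Moreover,

$$\sigma(a)=j\iff\theta=\tfrac{2\pi j}3\pm\tfrac\pi6,\qquad \sigma(b)=j\iff\theta=\pi+\tfrac{2\pi j}3\pm\tfrac\pi6. \tag{9}$$

*Proof of Theorem 1.* We sum over the decorations one part at a time.

*Soft paths.* Put $y=e^{-K}$. Summing over the middle spin of a path gives $2+y^2$ if its ends agree and $1+2y$ otherwise.

By (9), two dimers agree in both colours if their relative angle is $0$. They agree in exactly one colour if it is $\pm\pi/3$, and in neither otherwise. The eight paths of a bond thus contribute $(1+2y)^8R(\theta_u-\theta_e)$, where

$$R(0)=\mu^2,\qquad R(\pm\tfrac\pi3)=\mu,\qquad R(\pm\tfrac{2\pi}3)=R(\pi)=1.$$

*The two hard links.* By (9), the bonds $a_eb'_e$ and $b_ea'_e$ are both satisfied exactly when $\theta_e-\theta'_e\in\{0,\pm\pi/3\}$.

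*The sites of $B$.* At $v\in B$, the four sites $a'_e$ and the four sites $b'_e$ must use disjoint sets of colours. At least one of these sets is then a single colour. Conversely, if one set is a single colour, disjointness follows from the dimer bonds.

Summing over the spins at $p_v$ and $q_v$ gives $4$ if both sets are single colours, and $2$ if only one is. By (9), the total weight is

$$2\cdot\mathbf 1[\text{all }\sigma(a'_e)\text{ agree}]+2\cdot\mathbf 1[\text{all }\sigma(b'_e)\text{ agree}]=2\sum_{\theta_v}\prod_{e\ni v}\mathbf 1\big[\theta'_e=\theta_v\pm\tfrac\pi6\big].$$

The new variable $\theta_v$ runs over the six multiples of $\pi/3$.

*The bond weight.* Fix $\theta_e$ and $\theta_v$. The number of allowed values of $\theta'_e$ is $2$, $1$ or $0$ when $\theta_e-\theta_v$ is $\pm\pi/6$, $\pm\pi/2$ or $\pm5\pi/6$, respectively. In all cases it equals

$$1+\tfrac2{\sqrt3}\cos(\theta_e-\theta_v).$$

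The function $R$ is even, with

$$\sum_\delta R(\delta)=\mu^2+2\mu+3,\qquad \sum_\delta R(\delta)\cos\delta=\mu^2+\mu-2.$$

Summing over $\theta_e$ therefore gives the bond weight

$$(1+2y)^8(\mu^2+2\mu+3)\,\big(1+2x(K)\cos(\theta_u-\theta_v)\big).$$

On a crossed seam bond, $\theta_u$ is replaced by $\theta_u+\pi$, which changes the sign of the cosine.

*From sums to integrals.* One angle with six equally spaced values remains at each site of the diamond lattice. The product of the bond weights is a trigonometric polynomial of degree at most four in each angle. Inserting $S_u^{\pm1}$ at distinct sites raises the degree to at most five.

For such a polynomial, the average over six equally spaced angles equals the average over the circle, because $e^{ik\theta}$ averages to zero in both cases when $1\le|k|\le5$. Hence

$$Z^{\rm Potts}_{bc}(K)=\Big[72\,(1+2y)^{32}(\mu^2+2\mu+3)^4\Big]^{4L^3}Z^{XY}_{bc}(x(K)), \tag{10}$$

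and the same identity holds with the insertions. The prefactor is the same for both boundary conditions. ∎

The monotonicity of (3) follows from two derivatives. The derivative of $(\mu^2+\mu-2)/(\mu^2+2\mu+3)$ has numerator $\mu^2+10\mu+7>0$. That of $(2+y^2)/(1+2y)$ has numerator $2(y+2)(y-1)$, which is negative for $y<1$.

## 5 The phase transition

### 5.1 The 3D XY model

*Small $x$.* Let $x<1/3$. An arrow configuration contributing to $\langle s_u\bar s_{u'}\rangle_p$ contains a directed self-avoiding path between $u$ and $u'$. Removing a given path of length $k$ is an injective map to the configurations in (5), and it divides the weight by $x^k$. At most $4\cdot3^{k-1}$ such paths start at a given site. If $r$ is the graph distance between $u$ and $u'$, it follows that

$$0\le\langle s_u\bar s_{u'}\rangle_p\le\frac43\,\frac{(3x)^r}{1-3x}. \tag{11}$$

A configuration with odd $W(n)$ contains a directed simple cycle that winds in the third direction. Such a cycle has length at least $4L$. The same argument, summed over the $8L^3$ starting sites, gives

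$$0\le1-\frac{Z_{ap}}{Z_p}\le\frac{64}3L^3\,\frac{(3x)^{4L}}{1-3x}. \tag{12}$$

*Long-range order at $x=1/2$.* In (8), take for $g$ a finitely supported unit flow from $u$ to $u'$. The left-hand side becomes $2-2\langle\cos(\theta_u-\theta_{u'})\rangle$.

The infimum of $\sum g_e^2$ over these flows is the free effective resistance between $u$ and $u'$. It equals the wired effective resistance if all harmonic functions of finite Dirichlet energy are constant [20, Ch. 9]. This condition holds here. The difference between such a function and a translate of it is harmonic and square summable, hence zero, and a periodic harmonic function is constant.

Let $G(u,u')$ be the expected number of visits to $u'$ of the simple random walk started at $u$. The resistance is then

$$\tfrac12\big(G(u,u)-G(u,u')\big)\le\tfrac12G(u,u).$$

Two steps of the walk return to the starting point with probability $1/4$. Otherwise they make a uniform nearest-neighbour step on the face-centred cubic lattice $A$. So $G(u,u)=\frac43I$, where $I$ is Watson's integral for that lattice [21],

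$$I=\frac{9\,\Gamma(1/3)^6}{2^{14/3}\pi^4}=1.34466\ldots$$

In every translation-invariant Gibbs state, and for all $u,u'$, we obtain

$$\langle\cos(\theta_u-\theta_{u'})\rangle\ge1-\tfrac8{15}I=0.2828\ldots \tag{13}$$

*Upper bound on $\Delta F$.* Let $x\le1/2$. Rotating each spin by $\pi z_3/4L$, with $1\le z_3\le4L$, turns the antiperiodic model into the periodic one with weights $w(\delta_e\pm\beta)$. Here $\delta_e=\theta_u-\theta_v$ and $\beta=\pi/4L$. Jensen's inequality gives

$$\Delta F\le\sum_e\big\langle\ln w(\delta_e)-\ln w(\delta_e\pm\beta)\big\rangle_p .$$

Write $x=\rho/(1+\rho^2)$ with $0\le\rho\le1$. Then, in $L^2$,

$$\ln w(\delta)=\text{const}+2\sum_{k\ge1}\frac{(-1)^{k+1}\rho^k}{k}\cos k\delta .$$

The density of $\delta_e$ is an even trigonometric polynomial of degree at most four, so only $k\le4$ contributes. Each bond therefore contributes at most

$$2\sum_{k=1}^4\frac{1-\cos k\beta}{k}\le10\beta^2.$$

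Summing over the $16L^3$ bonds,

$$\Delta F\le10\pi^2L. \tag{14}$$

### 5.2 The 3D AF three-state Potts model

*Proof of Theorem 2.* By Theorem 1, part (a) follows from (11) and (12), and part (d) from (5) and (14).

The conditional distributions of the XY model depend continuously on the boundary spins. Every limit point of the periodic XY measures is therefore a translation-invariant Gibbs state. Part (b) follows from (13) and Theorem 1.

For (c), choose an ergodic Gibbs state $P$ of the XY model at $x=1/2$. One exists, because the ergodic components of a translation-invariant Gibbs state are Gibbs states [22, Ch. 14]. The average of $s_u$ over the $A$-sites of a growing cube converges in $L^2(P)$ to a constant $me^{i\alpha}$. By (13), $m^2\ge0.2828$, so $m>0.53$. Rotating $P$ produces every $\alpha$ with the same $m$.

To transfer $P$ to the Potts model, let $U\subset A$ be finite. Let $\Lambda$ consist of $U$ and the $B$-sites whose four neighbours all lie in $U$. The outer neighbours of $\Lambda$ are $B$-sites, and we draw their angles from $P$.

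Given these angles, take the Potts model at $K_*$ on the decoration of $\Lambda$. For each bond from $u\in U$ to an outer neighbour $v$, include the additional nonnegative weight $w(\theta_u-\theta_v)$. Every angle in $\Lambda$ still occurs in exactly four factors $w$, so the proof of Theorem 1 applies. The one- and two-point functions of $S_u$ are thus those of the XY model in $\Lambda$ with the given boundary spins. After averaging over the boundary spins, they are those of $P$.

Let $U$ increase to $A$ and take a limit point. The additional weights recede to infinity, so the limit is a Gibbs state of the Potts model. Averaging over translations and taking another limit point makes it translation invariant. Its one- and two-point functions are still those of $P$. Hence the spatial average of $S_u$ converges to $me^{i\alpha}$ in $L^2$, and almost surely by the ergodic theorem. ∎

Let $K_c$ be the supremum of the couplings below which $\langle S_u\bar S_{u'}\rangle_p$ decays exponentially, uniformly in $L$. Theorem 2 gives

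$$1.27<K_0\le K_c\le K_*<2.58 .$$

By Theorem 1, the corresponding point of the XY model is $x_c=x(K_c)$. It lies in the range $x\le1/2$ of nonnegative weights. For every $L$,

$$\Delta F^{\rm Potts}(K_c,L)=\Delta F^{XY}(x_c,L),\qquad \Delta E^{\rm Potts}(K_c,L)=x'(K_c)\,\partial_x\Delta F^{XY}(x_c,L),$$

and $x'(K_c)>0$. If either model obeys (1), then so does the other, with the same $\nu$ and the same scaling function up to a rescaling of its argument. Theorem 1 and (10) likewise identify the exponents defined by the two-point function and by the singular part of the free energy.

The Potts states in (c) are mutually singular. So the model has uncountably many ergodic Gibbs states, although its symmetry group of colours is finite. By (d), the cost of antiperiodic boundary conditions grows at most linearly in $L$ at this ordered point, so there is no interface tension.

On the simple cubic lattice, a rotationally symmetric ordered state was suggested by simulations [23] and later explained as a crossover caused by a weak sixfold anisotropy [7]. On our lattice that anisotropy is absent. For example, Theorem 1 gives $\langle S_{u_1}\cdots S_{u_6}\rangle=0$ for distinct sites in every finite volume.

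## 6 Conclusions

We have constructed an unfrustrated 3D three-state Potts antiferromagnet whose free energy difference $\Delta F$ equals that of an XY model at every temperature and every size. We have also proved that the two models undergo a transition at a finite coupling. For this pair of models, the equality of $\nu$ and of the critical value of $\Delta F$, tested numerically by Gottlob and Hasenbusch, holds exactly whenever these quantities exist.

The result has the following limits.

- The lattice is built for the purpose and contains hard bonds. The conjecture of Banavar et al. for the simple cubic lattice remains open.
- We do not prove that the transition is continuous or that the exponents exist, and we give no new numerical value for them.
- That the weights (2) and $e^{K\cos}$ have the same exponents is the usual universality assumption among $O(2)$ models, which we do not prove.
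- Long-range order is established at $K_*$ only. We expect it for all $K>K_c$.
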